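\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\NN{\mathbb N}
\def\Og{\Omega}
\def\Ga{\Gamma}
\def\og{\omega}
\def\al{\alpha}
\def\ga{\gamma}
\def\da{\delta}
\def\ld{\lambda}
\def\va{\varepsilon}
\def\vi{\varphi}
\def\p{\partial}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cQ{\mathcal Q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[$L^p$-Bernstein inequalities on open sets]{$L^p$-Bernstein inequalities on arbitrary open sets and a characterization of $C^{1,1}$-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Bernstein type inequality in $L^p$, $0<p\le\infty$, for derivatives of all orders of algebraic polynomials on an arbitrary open set in $\RR^d$. The weights come from inscribed paraboloids, and the constant does not depend on the set. We give two applications. First, the inequality of Dai and Prymak for $C^2$-domains has a sharp counterpart of every order for H\"older smooth boundaries, and in its original form it holds on a Lipschitz domain if and only if the boundary is $C^{1,1}$. Second, the bound given by the method of inscribed ellipses holds in $L^p$ on every planar Lipschitz domain, but can fail when $d\ge3$.
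\end{abstract}

\maketitle

\section{Introduction and Main Results}

For a polynomial $P$ of degree at most $n$ in one variable, the inequalities of Bernstein and Markov can be merged into the single estimate
\[
\bigl\|(\sqrt{1-x^2}+n^{-1})^rP^{(r)}\bigr\|_{L^p[-1,1]}\le Cn^r\|P\|_{L^p[-1,1]},\qquad 0<p\le\infty,
\]
see \cite{DL}. In several variables the right weight depends on the direction of differentiation and on the shape of the boundary. The purpose of this paper is to prove an inequality that records this dependence and makes no assumption on the boundary.

We begin with notation. Let $d\ge2$. Points of $\RR^d$ are written as $\xi=(x,y)$ with $x\in\RR^{d-1}$ and $y\in\RR$, the standard basis is $e_1,\dots,e_d$, the Euclidean norm is $\|\cdot\|$, and $|E|$ is the Lebesgue measure of $E$. We write $\Pi_n^d$, $n\ge1$, for the real polynomials of total degree at most $n$, and $\p_v=v\cdot\nabla$. In a product of such operators the vectors are treated as constants. A supremum over the empty set is $0$. The positive constants $c,C$ may change from one occurrence to the next, but never depend on the polynomial or on $n$. We write $A\sim B$ if $cB\le A\le CB$.

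\begin{defn}\label{def:dom}
A nonempty compact set $\Og\subset\RR^d$ is a Lipschitz domain if every point of $\Ga:=\p\Og$ can be brought to the origin by a rigid motion after which
\begin{equation}\label{chart}
\Og\cap Q=\{(x,y)\in Q:\ y\ge g(x)\},\qquad Q=\{\|x\|<b,\ |y|<b\},
\end{equation}
with some $b>0$ and some Lipschitz function $g$. We then say that $\Og$ has smoothness $1$. It has smoothness $\al\in(1,2]$ if each $g$ can be chosen with $\nabla g$ H\"older continuous of order $\al-1$. Domains of smoothness $2$ are called $C^{1,1}$-domains.
\end{defn}

Let $\Ga'$ be the set of points $\eta\in\Ga$ at which the outer unit normal $\mathbf n_\eta$ exists, and let $\vi_n(\xi):=\sqrt{\dist(\xi,\Ga)}+n^{-1}$. For $\mu\ge1$ put
\[
\cD^{r,j}_{n,\mu,\al}f(\xi):=\sup\bigl\{|\p_\tau^r\p_{\mathbf n_\eta}^jf(\xi)|:\ \eta\in\Ga',\ \|\eta-\xi\|\le\mu\vi_n(\xi)^{2/\al},\ \|\tau\|=1,\ \tau\perp\mathbf n_\eta\bigr\}.
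\]
The main theorem of Dai and Prymak \cite{DP} states that on a compact $C^2$-domain
\begin{equation}\label{DP}
\bigl\|\vi_n^j\,\cD^{r,j+l}_{n,\mu,2}f\bigr\|_{L^p(\Og)}\le Cn^{r+j+2l}\|f\|_{L^p(\Og)},\qquad f\in\Pi_n^d,
\end{equation}
for $0<p\le\infty$ and $r,j,l=0,1,\dots$. Dai, Kro\'o and Prymak \cite{DKP} then obtained a weighted inequality for the tangential derivative of first order on $C^\al$-domains, $1\le\al\le2$.

A general open set has no tangent planes, so we take the directions and the weights from the paraboloids that it contains.

\begin{defn}\label{def:cap}
A cap of height $H>0$ and radius $\ell>0$ is a set
\[
Z=\{(x,y):\ q(x)<y<y_0+H\},\qquad q(x)=y_0+H\ell^{-2}\|x-x_0\|^2 .
\]
Its core is its lower half, slightly enlarged downwards:
\[
Z_n:=\bigl\{(x,y):\ y\ge q(x)-Hn^{-2},\ \max\{y,q(x)\}\le y_0+H/2\bigr\}.
\]
The frame of $Z$ at $(x,y)\in Z_n$ consists of the vectors
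\[
v_i:=\ell\bigl(e_i+\p_iq(x)e_d\bigr),\quad 1\le i<d,\qquad v_d:=\Bigl(\sqrt{H(y-q(x))_+}+\frac Hn\Bigr)e_d .
\]
\end{defn}

Given $\Og\subset\RR^d$, $H>0$ and a multi-index $\beta\in\NN_0^d$, we define
\[
\cB_n^\beta f(\xi):=\sup\bigl\{|\p_{v_1}^{\beta_1}\cdots\p_{v_d}^{\beta_d}f(\xi)|:\ Z\subset\Og\text{ is a cap of height }H,\ \xi\in Z_n\bigr\},
\]
where $v_1,\dots,v_d$ is the frame of $Z$ at $\xi$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Og\subset\RR^d$ be any open set, $H>0$, $0<p\le\infty$ and $\beta\in\NN_0^d$. Then
\[
\|\cB_n^\beta f\|_{L^p(\RR^d)}\le Cn^{|\beta|}\|f\|_{L^p(\Og)},\qquad f\in\Pi_n^d,
\]
where $C$ depends only on $d$, $p$ and $\beta$.
\end{thm}

\begin{rem}
\begin{enumerate}[\rm (i)]
\item The supremum stands inside the norm and runs over caps of all radii and positions. Each point thus receives the weight that the geometry near it allows, however rough the set may be elsewhere.
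\item The height and the direction of the axis are common to all the caps. After a rotation the axis may have any prescribed direction. Finitely many directions and heights suffice in our applications.
\end{enumerate}
\end{rem}

Our first application concerns tangential derivatives.

\begin{thm}\label{thm:alpha}
Let $\Og$ have smoothness $\al\in[1,2]$, and let $\mu\ge1$ and $0<p\le\infty$. Then for $r,j=0,1,\dots$,
\begin{equation}\label{alpha}
\bigl\|\vi_n^{(2/\al-1)r+j}\,\cD^{r,j}_{n,\mu,\al}f\bigr\|_{L^p(\Og)}\le Cn^{r+j}\|f\|_{L^p(\Og)},\qquad f\in\Pi_n^d .
\end{equation}
\end{thm}

The case $(r,j)=(1,0)$ is the inequality of \cite{DKP}. The exponent $(2/\al-1)r$ cannot be lowered (Remark~\ref{rem:sharp}). Since $\vi_n^j\le n^l\vi_n^{j+l}$, the case $\al=2$ gives \eqref{DP} on all $C^{1,1}$-domains. These are the only Lipschitz domains on which \eqref{DP} is true.

\begin{thm}\label{thm:char}
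For a Lipschitz domain $\Og$ the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\Og$ is a $C^{1,1}$-domain;
\item \eqref{DP} holds for all $0<p\le\infty$, $\mu\ge1$ and $r,j,l\ge0$;
\item \eqref{DP} holds with $j=l=0$ for some $0<p\le\infty$, some $\mu\ge1$ and some $r\ge1$.
\end{enumerate}
\end{thm}

For the second application, recall that in the uniform norm a derivative can be estimated along any ellipse lying in the domain. This method is due to Sarantopoulos \cite{Sa}, and on convex bodies it gives the same bound as pluripotential theory \cite{BLMR}. We ask whether it remains valid in $L^p$. Let $\mathcal T(\xi)$ be the set of velocities $\mathbf r'(0)$ of all curves $\mathbf r:[-1,1]\to\Og$ such that $\mathbf r(0)=\xi$ and $\mathbf r'$ is $1$-Lipschitz. All inscribed ellipses through $\xi$ are among these curves, once slowed down by a factor depending on $\diam\Og$. Put
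\[
\cE^rf(\xi):=\sup\{|\p_u^rf(\xi)|:\ u\in\mathcal T(\xi)\}.
\]

\begin{thm}\label{thm:curves}
\begin{enumerate}[\rm (i)]
\item If $\Og$ is a Lipschitz domain in $\RR^2$ or a $C^{1,1}$-domain in $\RR^d$, then for all $0<p\le\infty$ and $r\ge1$,
\begin{equation}\label{curves}
\|\cE^rf\|_{L^p(\Og)}\le Cn^r\|f\|_{L^p(\Og)},\qquad f\in\Pi_n^d .
\end{equation}
\item For each $d\ge3$ there is a domain in $\RR^d$ which has smoothness $\al$ for every $\al<2$ and on which \eqref{curves} with $r=1$ fails for every $p<\infty$.
\end{enumerate}
\end{thm}

The paper is organized as follows. In Section~\ref{sec:local} we bound a polynomial near a point by a weighted mean over one half-space or over a union of two. The second case shows that polynomials vary more slowly near a re-entrant corner than near a flat boundary. In Section~\ref{sec:graph} we attach a slanted box to each inscribed paraboloid, and thicken the box when another paraboloid crosses the first one nearby. The thickened boxes cannot meet at large angles, and so their maximal operator is bounded. This is the central step. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:open}, Theorems~\ref{thm:alpha} and~\ref{thm:char} in Section~\ref{sec:tan}, and Theorem~\ref{thm:curves} in Section~\ref{sec:curves}.

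Several ingredients come from earlier work. Inscribed parabolas are the main tool of \cite{DP}, where a smooth family of them provides a change of variables. The dependence of their curvature on the distance to a $C^\al$ boundary is taken from \cite{DKP}. Kro\'o \cite{Kr} proved $L^p$ inequalities for derivatives of any order on star-like Lipschitz domains, and found the weight $\dist(\xi,\Ga)^{1/\al-1/2}$ for cuspidal graph domains, $0<\al<1$; compare Lemma~\ref{lem:chart}. Dominating a band-limited function by a maximal function of $|f|^\ga$ is an idea of Peetre \cite{Pe}, used for spherical polynomials by Dai \cite{Da}. The selection argument in Lemma~\ref{lem:cover} follows C\'ordoba and Fefferman \cite{CF} and Str\"omberg \cite{St}. The counterexample rests on a covering theorem of Davies \cite{Dav}.

\section{Local estimates on one or two half-spaces}\label{sec:local}

In this section the variables are $X=(X_1,\dots,X_{d-1})$ and $V$, and the constants depend only on $d,K,N,\ga$. We prove the following estimate.

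\begin{prop}\label{prop:local}
Let $K,N\in\NN$ and $\ga>0$. Let $D$ be one of the sets
\begin{align*}
D_0&:=\{\|X\|\le n/K,\ \ 0<V\le(n/K)^2\},\\
D_A&:=\{\|X\|\le n/K,\ \ \min\{0,A(A-X_1)\}<V\le An/K\},\qquad 1\le A\le\tfrac n{4K}.
\end{align*}
Then for all $F\in\Pi^d_{Kn}$ and all complex $(X^0,V^0)$ with $\|X^0\|\le K$ and $|V^0|\le K$,
\[
|F(X^0,V^0)|^\ga\le C\int_D|F(X,V)|^\ga\bigl(1+\|X\|+\sqrt{|V|}\bigr)^{-N}dX\,dV .
\]
\end{prop}

It is essential that $C$ does not depend on $A$. We need two lemmas of a standard kind.

\begin{lem}\label{lem:loc}
For $K,N,n\in\NN$ there is an even real polynomial $\Psi(z)=\Phi(z^2)$ of degree at most $Nn$ such that $1\le|\Psi(z)|\le C$ for complex $|z|\le K$, and $|\Psi(t)|\le C(1+|t|)^{-N}$ for real $|t|\le Kn$.
\end{lem}

\begin{proof}
Take an odd $m\in[n/2,n]$ and the Chebyshev polynomial $T_m$. We have
\[
\Bigl|\frac{T_m(\zeta)}{m\zeta}\Bigr|=\prod_{j=1}^{(m-1)/2}\Bigl|1-\frac{\zeta^2}{\sin^2(j\pi/m)}\Bigr| .
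\]
Since $\sin(j\pi/m)\ge2j/m$ and $\sum_j(2j)^{-2}<1/2$, this lies in $[1/2,2]$ for complex $|\zeta|\le1/m$. On $[-1,1]$ it is at most $\min\{1,|m\zeta|^{-1}\}$. Put $\Psi(z)=(2T_m(\zeta)/(m\zeta))^N$ with $\zeta=z/(Kn)$.
\end{proof}

\begin{lem}\label{lem:nik}
If $F\in\Pi_{Kn}^d$, $z\in\CC^d$ and $\|z\|\le K$, then
\[
|F(z)|^\ga\le C\int_{w\in\RR^d,\ \|w\|\le n/K}|F(w)|^\ga\,|w_d|\,(1+\|w\|)^{-N}dw .
\]
\end{lem}

\begin{proof}
Let $a=n/(K\sqrt d)$. It suffices to prove, for univariate $F$ of degree at most $Kn$ with complex coefficients, that
\begin{equation}\label{oneD}
\max_{|z|\le K}|F(z)|^\ga\le C\int_{-a}^a|F(t)|^\ga|t|(1+|t|)^{-N-1}dt,
\end{equation}
and to apply this in each variable in turn. For each fixed $n$, \eqref{oneD} holds because the space is finite dimensional. We may therefore assume $a\ge2K$.

Fix an integer $k\ge1/\ga$, take $\Psi$ from Lemma~\ref{lem:loc} with decay exponent at least $k+(N+1)/\ga$, and put $P(z)=F(z)\Psi(z)z^k(1-z^2/a^2)^k$. Then $\deg P\le Cn$, and $|F|\le C|P|$ on the circle $|z|=K$. We use the maximum principle, Bernstein's bound $|P(z)|\le(1+2|z|/a)^{\deg P}\max_{[-a,a]}|P|$, and Nikol'skii's inequality for trigonometric polynomials (see \cite[Ch.~4]{DL}). They give
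\[
\max_{|z|\le K}|F|^\ga\le C\max_{[-a,a]}|P|^\ga\le Cn\int_0^\pi|P(a\cos\theta)|^\ga d\theta\le C\int_{-a}^a\frac{|P(t)|^\ga\,dt}{\sqrt{1-t^2/a^2}} .
\]
As $k\ga\ge1$, this implies \eqref{oneD}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For $D=D_0$, apply Lemma~\ref{lem:nik}, with $2K$ in place of $K$, to $F(X,w_d^2)$, and substitute $V=w_d^2$.

Let $D=D_A$. To each $w\in\CC^d$ we assign two points $\pi_\pm(w)=(X,V)$ by
\begin{equation}\label{sheets}
X_1=A\pm\sqrt{(A+w_1)^2+w_d^2},\qquad X_i=w_i\ \ (1<i<d),\qquad V=-\tfrac A2(X_1+w_1).
\end{equation}
Expanding $(A-X_1)^2=(A+w_1)^2+w_d^2$, we find
\begin{equation}\label{ids}
4V=w_1^2+w_d^2-X_1^2,\qquad A^2w_d^2=4V\bigl(A(A-X_1)-V\bigr).
\end{equation}
The point $(X^0,V^0)$ is one of $\pi_\pm(w^0)$, where $w^0_1=-X^0_1-2V^0/A$, $w_i^0=X_i^0$ for $1<i<d$, and $w_d^0$ is found from the first identity in \eqref{ids}. Here $|w_1^0|\le3K$ and $|w_d^0|^2\le14K^2$, so $\|w^0\|\le5K$.

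Take $\Psi$ from Lemma~\ref{lem:loc} with decay exponent at least $(N+1)/\ga$, and let $F_\pm(w)$ be the values of $F(X,V)\Psi(X_1)$ at $\pi_\pm(w)$. Odd powers of the square root cancel in $S=F_++F_-$ and in $P=F_+F_-$. Hence $S$ and $P$ are polynomials in $w$ of degree at most $Cn$. Also $\max|F_\pm|\sim|S|+|P|^{1/2}$. We apply Lemma~\ref{lem:nik}, with a larger $K$, to $S$ with exponent $\ga$ and to $P$ with exponent $\ga/2$, and obtain
\begin{equation}\label{twosheet}
|F(X^0,V^0)|^\ga\le C\sum_\pm\int_{\|w\|\le n/(4K)}|F_\pm(w)|^\ga|w_d|(1+\|w\|)^{-N}dw .
\end{equation}

Let $w$ be real, $\|w\|\le n/(4K)$ and $w_d\ne0$. By the second identity in \eqref{ids}, $V$ lies strictly between $0$ and $A(A-X_1)$. Since $|A-X_1|\le A+\|w\|$, we have $\|X\|\le n/K$ and $|V|\le An/K$. Thus $\pi_\pm(w)\in D_A$. The first identity in \eqref{ids} gives
\[
1+\|X\|+\sqrt{|V|}\le2(1+|X_1|)(1+\|w\|).
\]
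Finally, each of $\pi_\pm$ is injective on $\{w_d>0\}$ and on $\{w_d<0\}$, and by \eqref{sheets},
\[
|w_d|\,dw=2A^{-1}|A-X_1|\,dX\,dV\le2(1+|X_1|)\,dX\,dV .
\]
As $|\Psi(X_1)|^\ga\le C(1+|X_1|)^{-N-1}$, a change of variables in \eqref{twosheet} finishes the proof.
\end{proof}

\section{A maximal inequality on graph domains}\label{sec:graph}

Let $g:\RR^{d-1}\to[0,\infty)$ be any upper semicontinuous function, and let
\[
G:=\{(x,y):\ g(x)<y<1\}.
\]
For $\ell>0$, let $\cQ_\ell$ be the set of functions $q(x)=\ell^{-2}\|x\|^2+(\text{affine function})$ with $q\ge g$ on $\RR^{d-1}$. Such functions are nonnegative, so
\begin{equation}\label{slope}
\ell\|\nabla q\|\le2\sqrt q,\qquad q\in\cQ_\ell .
\end{equation}

Fix $n$. A \emph{tile} is a pair $\og=(q,x)$ with $q\in\cQ_\ell$ for some $\ell$, and $q(x)\le3/4$. Let $a_\og(x')=q(x)+\nabla q(x)\cdot(x'-x)$. For $\tilde q\in\cQ_\ell$ the difference $\tilde q-q$ is affine, and we put
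\[
M(\tilde q):=\frac\ell n\|\nabla(\tilde q-q)\|,\qquad \ld(\tilde q):=(\tilde q(x)-q(x))_+ .
\]
The \emph{thickness} of the tile is
\begin{equation}\label{thick}
h_\og:=\max\Bigl\{n^{-2},\ \sup_{\tilde q\in\cQ_\ell,\ M(\tilde q)>0}\frac{M(\tilde q)^2}{M(\tilde q)+\ld(\tilde q)}\Bigr\}.
\end{equation}
By \eqref{slope}, $nM\le4+2\sqrt\ld$. Treating $\ld\le4$ and $\ld>4$ separately, we see that for each $\tilde q$,
\begin{equation}\label{alt}
\text{either}\quad M\le8/n\quad\text{or}\quad M^2/(M+\ld)\le16n^{-2}.
\end{equation}
In particular $h_\og<\infty$. For $t\ge1$ and $f\in\Pi_n^d$ define
\begin{align*}
R_\og(t)&:=\{(x',y'):\ \|x'-x\|<t\ell/n,\ |y'-a_\og(x')|<t^2h_\og\},\\
S_\og f&:=\max\bigl\{|f(x',y')|:\ (x',y')\in\CC^d,\ \|x'-x\|\le\ell/n,\ |y'-a_\og(x')|\le2h_\og\bigr\}.
\end{align*}

\begin{thm}\label{thm:graph}
Let $0<p\le\infty$, $f\in\Pi_n^d$ and $f^*(\xi):=\sup\{S_\og f:\ \xi\in R_\og(2)\}$. Then $\|f^*\|_{L^p(\RR^d)}\le C\|f\|_{L^p(G)}$, where $C$ depends only on $d$ and $p$.
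\end{thm}

The proof uses three lemmas. The first shows that the thickness \eqref{thick} is not too large, and the second that it is large enough.

\begin{lem}\label{lem:mean}
For every tile $\og$, every $\ga>0$ and every $f\in\Pi_n^d$,
\[
(S_\og f)^\ga\le C_{d,\ga}\sum_{k=1}^\infty\frac{2^{-k}}{|R_\og(2^k)|}\int_{R_\og(2^k)\cap G}|f|^\ga .
\]
\end{lem}

\begin{proof}
Write $\og=(q,x)$ and $h=h_\og$. We shall choose $h_0\in[2^{-12}h,h]$ and apply Proposition~\ref{prop:local}, with $N=d+2$, to the polynomial $F(X,V)=f(x',y')$ of degree at most $2n$, where
\begin{equation}\label{subst}
x'=x+\ell X/n,\qquad y'=q(x')+h_0V=a_\og(x')+n^{-2}\sum_iX_i^2+h_0V .
\end{equation}
The points in the definition of $S_\og f$ have $\|X\|\le1$ and $|V|\le3h/h_0$. For real $\|X\|\le n/64$, \eqref{slope} gives $q(x')\le(\sqrt3/2+1/64)^2<7/8$.

If $h\le2^{12}n^{-2}$, take $h_0=n^{-2}$, $K=2^{14}$ and $D=D_0$. On $D$ we have $0<h_0V\le1/8$, so \eqref{subst} maps $D$ into $G$.

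If $h>2^{12}n^{-2}$, choose $\tilde q\in\cQ_\ell$ with $h_0:=M^2/(M+\ld)>h/2$. By \eqref{alt}, $M\le8/n$. Hence $A:=M/h_0=1+\ld/M$ satisfies $1\le A\le n/256$. Take $K=64$ and $D=D_A$. After an orthogonal change of the variable $X$,
\[
\tilde q(x')-q(x')\le\ld-MX_1\le M(A-X_1)=h_0A(A-X_1).
\]
So on $D$ we have $y'>\min\{q(x'),\tilde q(x')\}\ge g(x')$, and also $h_0V\le Mn/64\le1/8$. Again \eqref{subst} maps $D$ into $G$.

In both cases, the part of $D$ where $2^{k-1}\le1+\|X\|+\sqrt{|V|}<2^k$ is mapped into $R_\og(2^k)$. The map \eqref{subst} is injective, with Jacobian $(\ell/n)^{d-1}h_0\sim2^{-k(d+1)}|R_\og(2^k)|$. Summing over $k\ge1$ gives the lemma.
\end{proof}

By a \emph{box} we mean a set $R=\{\|x-x_R\|<r_R,\ |y-a_R(x)|<w_R\}$ with $a_R$ affine. A family of boxes is called \emph{aligned} if any two of its members that meet satisfy
\begin{equation}\label{aligned}
\min\{r_R,r_{R'}\}\,\|\nabla a_R-\nabla a_{R'}\|\le5(w_R+w_{R'}).
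\end{equation}

\begin{lem}\label{lem:align}
For each $t\ge1$, the family of all boxes $R_\og(t)$ is aligned.
\end{lem}

\begin{proof}
Let $\og=(q,x)$ and $\og'=(q',x')$ be tiles with parameters $\ell\le\ell'$ and thicknesses $h,h'$. Suppose that $(x^*,y^*)\in R_\og(t)\cap R_{\og'}(t)$. At $x^*$ we have $|a_\og-a_{\og'}|\le t^2(h+h')$, while $q-a_\og$ and $q'-a_{\og'}$ lie in $[0,t^2n^{-2}]$. Hence $|q'(x^*)-q(x^*)|\le2t^2(h+h')$.

The function $\tilde q=q'+(\ell^{-2}-\ell'^{-2})\|\cdot-x^*\|^2$ belongs to $\cQ_\ell$. Relative to the tile $\og$ it has
\[
M=\frac\ell n\|\nabla q'(x^*)-\nabla q(x^*)\|,\qquad\ld\le2t^2(h+h')+tM .
\]
Put $s=t(h+h')$. By \eqref{thick}, $M^2\le h(M+\ld)\le2sM+2s^2$, and so $M\le3s$. Both $\|\nabla q(x^*)-\nabla a_\og\|$ and $\|\nabla q'(x^*)-\nabla a_{\og'}\|$ are at most $2t/(\ell n)$. Therefore
\[
\frac{t\ell}n\|\nabla a_\og-\nabla a_{\og'}\|\le tM+4t^2n^{-2}\le5t^2(h+h').\qedhere
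\]
\end{proof}

\begin{lem}\label{lem:cover}
For any aligned family of boxes, the maximal operator $\mathcal MF(\xi)=\sup_{R\ni\xi}|R|^{-1}\int_R|F|$ satisfies $\|\mathcal MF\|_{L^3(\RR^d)}\le C_d\|F\|_{L^3(\RR^d)}$.
\end{lem}

\begin{proof}
By interpolation with $L^\infty$, it suffices to prove the weak type $(2,2)$ bound. As boxes are open, we need only show that if $|F|$ has mean greater than $1$ on each of finitely many boxes, then their union has measure at most $C\|F\|_2^2$.

Go through these boxes in order of decreasing $r_R$. Select $R$ if $\sum|R\cap R'|\le|R|/2$, the sum being over the boxes $R'$ selected before it. Let $R_i$ be the selected boxes and $\Sigma=\sum_i|R_i|$. Then $\|\sum_i\mathbf 1_{R_i}\|_2^2\le2\Sigma$. Hence $\Sigma\le\int|F|\sum_i\mathbf 1_{R_i}\le\|F\|_2\sqrt{2\Sigma}$, that is, $\Sigma\le2\|F\|_2^2$.

Let $R_i^*$ be obtained from $R_i$ by multiplying $r_{R_i}$ by $3$ and $w_{R_i}$ by $23$, and let $J=\sum_i\mathbf 1_{R_i^*}$. Consider a rejected box $R$ and a point $(x,y)\in R$. If $R'$ was selected earlier and meets $R$, then $\|x-x_{R'}\|<3r_{R'}$, and by \eqref{aligned},
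\[
|a_R(x)-a_{R'}(x)|\le11(w_R+w_{R'}).
\]
If $w_{R'}\ge w_R$ for one such $R'$, then $(x,y)\in\bigcup_iR_i^*$. Otherwise, for each such $R'$, the interval $\{y':|y'-a_{R'}(x)|<w_{R'}\}$ lies in $[y-24w_R,y+24w_R]$ and in the section of $(R')^*$ over $x$. Since $|R\cap R'|\le|R|w_{R'}/w_R$ and $R$ was rejected, $\sum w_{R'}>w_R/2$. Thus $J(x,\cdot)$ has mean greater than $1/48$ on $[y-24w_R,y+24w_R]$.

By the Hardy--Littlewood weak type $(1,1)$ inequality on each vertical line, the union of all the boxes has measure at most $C\|J\|_1\le C\Sigma\le C\|F\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
For $p=\infty$ use Lemma~\ref{lem:mean} with $\ga=1$. For $p<\infty$ let $\ga=p/3$ and $F=|f|^\ga\mathbf 1_G$, and let $\mathcal M_k$ be the maximal operator of the family $\{R_\og(2^k)\}$. Lemma~\ref{lem:mean} gives $(f^*)^\ga\le C\sum_{k\ge1}2^{-k}\mathcal M_kF$. By Lemmas~\ref{lem:align} and~\ref{lem:cover}, the $L^3$-norm of the right side is at most $C\|F\|_3=C\|f\|_{L^p(G)}^\ga$.
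\end{proof}

\section{Bernstein type inequality on general open sets}\label{sec:open}

In this section we prove Theorem~\ref{thm:main}. By a dilation in $y$ we may assume $H=1$. For $i\in\mathbb Z$, let $\mathcal Z_i$ be the class of caps $Z\subset\Og$ with $i/4\le y_0<(i+1)/4$. It suffices to bound the norm of the supremum over $\mathcal Z_i$ by $Cn^{|\beta|}\|f\|_{L^p(\Og_i)}$, where $\Og_i=\Og\cap\{i/4<y<i/4+1\}$. Indeed, no point lies in more than four of the sets $\Og_i$, so we can then sum the $p$-th powers over $i$, or take the supremum if $p=\infty$.

After a translation, $i=0$. Assume that $\mathcal Z_0$ is nonempty, and let $g$ be the infimum of the functions $q_Z$ that define its caps. Then $g$ is nonnegative and upper semicontinuous, and $G=\{g(x)<y<1\}\subset\Og_0$.

Let $Z\in\mathcal Z_0$ have radius $\ell$, let $\xi=(x,y)\in Z_n$, and put $\da=(y-q_Z(x))_+$. The functions
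\[
q(x')=q_Z(x')+\da+\ell^{-2}\|x'-x\|^2,\qquad \tilde q(x')=q(x')+2\sqrt\da\,\ell^{-1}(x'_1-x_1)
\]
both majorize $q_Z$, so they belong to $\cQ_{\ell/\sqrt2}$. Since $q(x)=\max\{y,q_Z(x)\}\le3/4$, the pair $\og=(q,x)$ is a tile. We have $M(\tilde q)=\sqrt{2\da}/n$ and $\ld(\tilde q)=0$. Consequently
\[
\|v_d\|/n=\sqrt\da/n+n^{-2}\le2h_\og,\qquad|y-q(x)|\le n^{-2}\le h_\og .
\]
In particular $\xi\in R_\og(2)$. As $\nabla q(x)=\nabla q_Z(x)$, it also follows that
\[
\Bigl|f\Bigl(\xi+\frac1n\sum_{k=1}^dz_kv_k\Bigr)\Bigr|\le S_\og f\le f^*(\xi)\qquad\text{for complex }|z_k|\le\frac1{2\sqrt d}.
\]
Cauchy's estimate gives $|\p_{v_1}^{\beta_1}\cdots\p_{v_d}^{\beta_d}f(\xi)|\le\beta!\,(2\sqrt d\,n)^{|\beta|}f^*(\xi)$. Theorem~\ref{thm:graph} completes the proof. \qed

\section{Tangential inequalities and $C^{1,1}$-domains}\label{sec:tan}

From now on $\Og$ is compact, and Theorem~\ref{thm:main} is applied to its interior. By compactness, it is enough to prove an $L^p$ bound near each point of $\Og$. Interior points are easy. For $\xi$ in a small neighborhood $U$ of such a point and for small $H$, the cap with $\ell=H$ and vertex $\xi-\frac H2e_d$ lies in $\Og$. Its frame at $\xi$ has $v_i=He_i$ for $i<d$, and $\|v_d\|\ge H/2$. Thus
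\begin{equation}\label{interior}
|\p^\beta f(\xi)|\le C\cB_n^\beta f(\xi),\qquad\xi\in U .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:alpha}}
Near the boundary we use the following lemma. Its hypothesis is one-sided, and it allows cusps when $\al<1$.

\begin{lem}\label{lem:chart}
Let $0<\al\le2$ and $L\ge1$. Let \eqref{chart} hold with a continuous $g$ such that $g(0)=0$. Suppose that for each $\|x\|<b$ there is a vector $\sigma(x)$ with $\|\sigma(x)\|\le L$ and
\[
g(x')\le g(x)+\sigma(x)\cdot(x'-x)+L\|x'-x\|^\al,\qquad\|x'\|<b .
\]
For $\xi=(x,y)$ put $\psi_n=\sqrt{y-g(x)}+n^{-1}$, $t_i=\psi_n^{2/\al-1}(e_i+\sigma_i(x)e_d)$ for $i<d$, and $t_d=\psi_ne_d$. Then there is a neighborhood $U$ of the origin such that, with $H=b/4$,
\[
|\p_{t_1}^{\beta_1}\cdots\p_{t_d}^{\beta_d}f(\xi)|\le C\cB_n^\beta f(\xi),\qquad\xi\in\Og\cap U .
\]
\end{lem}

\begin{proof}
Choose $U$ so that $\|x\|<b/2$, $|g(x)|<H$ and $\da:=y-g(x)<H/2$ on $\Og\cap U$. Put $\Delta=\da+Hn^{-2}$, $\ell=c\Delta^{1/\al-1/2}$ and
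\[
q(x')=g(x)+\Delta/2+\sigma(x)\cdot(x'-x)+H\ell^{-2}\|x'-x\|^2 .
\]
For all $s\ge0$ we have $Ls^\al\le\Delta/2+L(\Delta/2L)^{1-2/\al}s^2$. Hence $q\ge g$ on $\|x'\|<b$ if $c$ is small. The vertex $(x_0,y_0)$ of $q$ satisfies $\|x_0-x\|\le L\ell^2/(2H)$ and $q(x)-y_0\le L^2\ell^2/(4H)$. Decreasing $c$, we get $\|x_0-x\|+\ell<b/2$ and $q(x)-y_0\le H/4$. The cap $Z$ defined by $q$ then lies in $\Og\cap Q$.

Since $y-q(x)=(\da-Hn^{-2})/2$, we have $\xi\in Z_n$ and $\|v_d\|\sim\psi_n$. Also $\ell\sim\psi_n^{2/\al-1}$. So each $t_i$ is a bounded multiple of $v_i$.
\end{proof}

Let $\Og$ have smoothness $\al$. In the coordinates \eqref{chart}, Lemma~\ref{lem:chart} applies with $\sigma=\nabla g$ if $\al>1$, and with $\sigma=0$ if $\al=1$. As $g$ is Lipschitz, $\psi_n\sim\vi_n$ on $\Og\cap U$ when $U$ is small. Let $\xi\in\Og\cap U$, and let $\eta$ and $\tau=(\tau',\tau_d)$ be as in the definition of $\cD^{r,j}_{n,\mu,\al}f(\xi)$. Write
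\[
\tau=\sum_{i<d}\tau_i(e_i+\sigma_i(x)e_d)+\kappa e_d .
\]
We claim that $|\kappa|\le C\vi_n^{2-2/\al}$. This is clear if $\al=1$. It is also clear if $\eta\notin Q$, since then $\vi_n(\xi)\ge c$. In the remaining case $\eta=(x',g(x'))$ and $\kappa=(\nabla g(x')-\nabla g(x))\cdot\tau'$, so the claim follows from $\|x'-x\|\le\mu\vi_n^{2/\al}$.

Thus $\vi_n^{2/\al-1}\tau$ is a linear combination of $t_1,\dots,t_d$ with bounded coefficients. So is $\vi_n\mathbf n_\eta$, because $\vi_n\le C\vi_n^{2/\al-1}$. It follows that
\begin{equation}\label{pointwise}
\vi_n^{(2/\al-1)r+j}\,\cD^{r,j}_{n,\mu,\al}f\le C\sum_{|\beta|=r+j}\cB_n^\beta f\qquad\text{on }\Og\cap U .
\end{equation}
By \eqref{interior}, the same holds near interior points. Theorem~\ref{thm:main} now gives \eqref{alpha}. \qed

\begin{rem}\label{rem:sharp}
Let $1<\al\le2$, and let $\Og$ lie in $\{y\ge\|x\|^\al\}$ and coincide with this set near $0$. Take $f=x_1^r\Phi(n^2y)$, with $\Phi$ from Lemma~\ref{lem:loc} and $K,N$ large. On $E=\{\|x\|^\al\le y\le cn^{-2}\}$ we have $\vi_n\sim1/n$, and the choice $\eta=0$, $\tau=e_1$ gives $\cD^{r,0}_{n,\mu,\al}f\ge1$. Integrating first in $x$, we get $\|f\|_{L^p(\Og)}\le Cn^{-2r/\al}|E|^{1/p}$. Therefore \eqref{alpha} with $j=0$ fails for every power of $\vi_n$ below $(2/\al-1)r$.
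\end{rem}

\subsection{Proof of Theorem~\ref{thm:char}}
Theorem~\ref{thm:alpha} shows that (a) implies (b), and (b) contains (c). Assume (c). Call $(\eta_0,\nu,s)$ an \emph{exterior triple} if $\eta_0\in\Ga$, $\|\nu\|=1$, $0<s\le1$, and the open ball of radius $s$ about $z=\eta_0+s\nu$ does not meet $\Og$. We shall see that (c) allows every such ball to be inflated to a fixed size. All constants below are independent of the triple.

First, we show that
\begin{equation}\label{angle}
|\tau\cdot\nu|\le Cs^{-1/2}\|\eta-\eta_0\|\qquad\text{for }\eta\in\Ga'\setminus\{\eta_0\},\ \|\tau\|=1,\ \tau\perp\mathbf n_\eta .
\end{equation}
As $\Og$ is Lipschitz, there are $c_0,\da_0>0$ such that for each $0<\da<\da_0$ some $\xi_0\in\Og$ has $\|\xi_0-\eta_0\|=\da$ and $\dist(\xi_0,\Ga)\ge c_0\da$. Let $\rho=\|\eta-\eta_0\|$ and $\da=4\rho^2/c_0$. We may assume $\da<\min\{\da_0,s,\rho\}$, for otherwise $\rho\ge c\sqrt s$ and \eqref{angle} is trivial. Then $\|\eta-\xi_0\|<2\rho\le\sqrt{\dist(\xi_0,\Ga)}$. Hence there is a closed ball $B$ about $\xi_0$, inside the interior of $\Og$, on which $|\p_\tau^rf|\le\cD^{r,0}_{n,\mu,2}f$ for all $f$ and $n$.

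Let $D=\diam\Og+1$ and $P(\xi)=1-D^{-2}(\|\xi-z\|^2-s^2)$. Then $0\le P\le1$ on $\Og$, and $\theta=\arccos P$ is smooth on $B$ with $\nabla\theta\ne0$. Fix a polynomial $\chi$ and let $f_m=\chi\,T_m(P)$. This polynomial has degree at most $2m+\deg\chi$, satisfies $|f_m|\le|\chi|$ on $\Og$, and
\[
\p_\tau^rf_m=m^r\chi\,(\p_\tau\theta)^r\cos(m\theta+r\pi/2)+O(m^{r-1})\qquad\text{on }B .
\]
For $p<\infty$, the functions $|\cos(m\theta+r\pi/2)|^p$ converge weakly on $B$ to the mean value of $|\cos|^p$. For $p=\infty$, the points where the cosine equals $1$ become dense in $B$. Applying (c) to $f_m$ and letting $m\to\infty$, we obtain
\[
\|\chi\,(\p_\tau\theta)^r\|_{L^p(B)}\le C\|\chi\|_{L^p(\Og)},
\]
with $C$ independent of $\chi$, $B$, $\eta$ and $\tau$. By the Weierstrass theorem this extends to continuous $\chi$. Concentrating $\chi$ at $\xi_0$ gives $|\p_\tau\theta(\xi_0)|\le C$. Now
\[
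\p_\tau\theta(\xi_0)=\frac{2\,\tau\cdot(\xi_0-z)}{D^2\sqrt{1-P(\xi_0)^2}},\qquad1-P(\xi_0)^2\le\frac{2((s+\da)^2-s^2)}{D^2}\le\frac{6s\da}{D^2}.
\]
Thus $s|\tau\cdot\nu|\le|\tau\cdot(\xi_0-z)|+\da\le C\sqrt{s\da}$, which is \eqref{angle}.

Second, we integrate \eqref{angle} in a fixed finite system of charts \eqref{chart}. If $\eta_0=(x_0,g(x_0))$, the Lipschitz function $x\mapsto((x,g(x))-\eta_0)\cdot\nu$ has gradient of norm at most $Cs^{-1/2}\|x-x_0\|$ almost everywhere near $x_0$. So there is $C_1\ge1$ with
\begin{equation}\label{flat}
|(\eta-\eta_0)\cdot\nu|\le C_1s^{-1/2}\|\eta-\eta_0\|^2,\qquad\eta\in\Ga;
\end{equation}
for $\eta$ at distance at least a fixed constant from $\eta_0$ this is trivial. Let $s'=\sqrt s/(2C_1)$. The open ball of radius $s'$ about $\eta_0+s'\nu$ is the set $\{\eta:\|\eta-\eta_0\|^2<2s'(\eta-\eta_0)\cdot\nu\}$. By \eqref{flat} it misses $\Ga$. It meets the original ball, so it misses $\Og$. Therefore $(\eta_0,\nu,s')$ is again an exterior triple. The iterates of $s\mapsto s'$ converge to $(2C_1)^{-2}$, and \eqref{flat} improves to
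\begin{equation}\label{flat2}
|(\eta-\eta_0)\cdot\nu|\le2C_1^2\|\eta-\eta_0\|^2,\qquad\eta\in\Ga .
\end{equation}

Finally, the points of $\Og$ nearest to exterior points are dense in $\Ga$, and they belong to exterior triples. By compactness, \eqref{flat2} holds at every $\eta_0\in\Ga$ with some unit vector $\nu=(\nu',\nu_d)$. In a chart where $g$ has Lipschitz constant $L$, letting $\eta\to\eta_0$ gives $\|\nu'\|\le L|\nu_d|$, so $|\nu_d|\ge c$. Hence $g$ is differentiable near $0$, and $|g(x+u)-g(x)-\nabla g(x)\cdot u|\le C\|u\|^2$ there. Expanding $g(x'+u)-g(x')$ about $x$ and about $x'$, with $\|u\|=\|x-x'\|$, we get $|(\nabla g(x)-\nabla g(x'))\cdot u|\le C\|u\|^2$. Thus $\nabla g$ is Lipschitz, and (a) holds. \qed

\section{Derivatives along inscribed curves}\label{sec:curves}

\subsection{Proof of Theorem~\ref{thm:curves} (i)}
All vectors $u=(u',u_d)\in\mathcal T(\xi)$ have $\|u\|\le\diam\Og+1$. By Theorem~\ref{thm:main} and \eqref{interior}, it suffices to show that $\cE^rf\le C\sum_{|\beta|=r}\cB_n^\beta f$ near the origin of a chart \eqref{chart}, with $H=b/4$. Let $L\ge1$ be a Lipschitz constant of $g$. The curve with velocity $u$ stays within $t^2/2$ of $\xi+tu$. So there is $t_0>0$ such that, for $\xi=(x,y)$ near the origin,
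\begin{equation}\label{parab}
\|x+tu'\|<b\quad\text{and}\quad g(x+tu')\le y+tu_d+Lt^2,\qquad|t|\le t_0 .
\end{equation}

Let $\Og$ be a $C^{1,1}$-domain, and put $\kappa=u_d-\nabla g(x)\cdot u'$. By \eqref{parab}, $y-g(x)+t\kappa+Ct^2\ge0$ for $|t|\le t_0$, so $|\kappa|\le C\sqrt{y-g(x)}$. Hence $u$ is a combination, with bounded coefficients, of the vectors $t_1,\dots,t_d$ of Lemma~\ref{lem:chart} with $\al=2$, and that lemma gives the required bound.

Now let $d=2$, and suppose first that $u'\ne0$. Define $q$ by $q(x+tu')=y+tu_2+Kt^2$, where $K\ge2L$ is a large constant. The corresponding cap $Z$ of height $H$ has $\ell=|u'|\sqrt{H/K}$ and $y_0=y-u_2^2/(4K)$. It lies over the range $|t|\le|u_2|/(2K)+\sqrt{H/K}\le t_0$. By \eqref{parab}, $Z\subset\Og$. Moreover $\xi\in Z_n$ and $v_1=\pm\sqrt{H/K}\,u$. Thus $|\p_u^rf(\xi)|\le C\cB_n^{(r,0)}f(\xi)$.

If $u'=0\ne u_2$, then \eqref{parab} forces $y>g(x)$, and so $g(x)<y+tu_2+2Lt^2$ for all $|t|\le t_0$. Hence \eqref{parab} holds, with $2L$ in place of $L$, for $(\va,u_2)$ and all small $\va>0$. We apply the previous case to this vector and let $\va\to0$. \qed

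\subsection{Proof of Theorem~\ref{thm:curves} (ii)}
We cut small pits into a flat piece of boundary. Each pit is joined to long grooves of small total area, so that many of its points lie on long segments.

By the theorem of Davies \cite{Dav}, every measurable plane set is contained in a union of lines that exceeds it by a null set. We apply it to $[-1,1]^2$ and multiply by $[-1,1]^{d-3}$. This gives a set $S\subset\RR^{d-1}$ which is a union of lines parallel to the $X_1X_2$-plane, contains $I=[-1,1]^{d-1}$, and has $|S\setminus I|=0$. Fix an open set $O\supset S$ with $\int_Oe^{\|X\|}dX<\infty$.

For $0<\va<1$, the compact set $F_\va=\{\|X\|\le\va^{-2}\}\setminus O$ is at positive distance from each of these lines. So for some $m$ there is a closed set $I_\va\subset I$ with $|I_\va|\ge1$, each point of which lies on a line parallel to the $X_1X_2$-plane at distance at least $1/m$ from $F_\va$. Choose a smooth function $\chi_\va:\RR^{d-1}\to[0,1]$ that vanishes on $F_\va$ and equals $1$ at distance at least $1/m$ from $F_\va$.

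For $k\ge2$ let $z_k=4^{-k}e_1\in\RR^{d-1}$, $\rho_k=4^{-k}/10$ and $\va_k=\rho_k/k$. Let $\zeta_k$ be a smooth function with values in $[0,1]$, supported in $\|x-z_k\|\le2\rho_k$ and equal to $1$ for $\|x-z_k\|\le\rho_k$. For an integer $n_k$ put
\[
W_k=\frac{\va_k}{n_k},\qquad h_k=\frac1{(\va_kn_k)^2},\qquad g_k(x)=h_k\,\zeta_k(x)\,\chi_{\va_k}\Bigl(\frac{x-z_k}{W_k}\Bigr).
\]
For fixed $k$, the $C^j$-norm of $g_k$ is $O(n_k^{j-2})$ as $n_k\to\infty$, for $j=0,1,2$. We choose $n_k$ so large that the $C^{1,1-1/k}$-norm of $g_k$ is at most $2^{-k}$, $h_k\le\rho_k^2/2$, and $\sqrt d\,W_k\le\rho_k/2$. Let $\Og_0\subset\{y\ge0\}$ be a smooth convex body containing $\{\|x\|\le1,\ y=0\}$, and put
\[
\Og=\Og_0\cup\Bigl\{(x,y):\ \|x\|\le1,\ -\sum_kg_k(x)\le y\le0\Bigr\}.
\]
This domain has smoothness $\al$ for every $\al<2$.

Fix $p<\infty$ and a large $k$, and omit the index from $\rho,\va,n,W,h$. The constants below do not depend on $k$. We use the coordinates
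\[
X=(x-z_k)/W,\qquad s=n^2\bigl(y+h+\|x-z_k\|^2\bigr),\qquad dx\,dy=W^{d-1}n^{-2}\,dX\,ds .
\]
The functions $g_j$ have disjoint supports, and $h_j\le\|x-z_k\|^2/2$ on the support of $g_j$ if $j\ne k$. Hence on $\Og$,
\[
s\ge n^2(h-g_k(x))+\va^2\|X\|^2/2\ge\va^2\|X\|^2/2 .
\]
If $X\notin O$, then either $g_k(x)=0$ or $\|X\|>\va^{-2}$. In both cases $s\ge\va^{-2}/2$, and therefore $\|X\|^2\le2s\va^{-2}\le4s^2$.

Let $f_i=X_i\Phi(s)$, $i=1,2$, with $\Phi$ from Lemma~\ref{lem:loc}. We fix $K\ge2$ so that $s\le(Kn)^2$ on $\Og$, and $N$ so that $Np/2>p+d$. Then $\deg f_i\le Nn+1$. Integrating separately over $X\in O$ and over $\|X\|\le2s$, we obtain
\begin{equation}\label{upper}
\|f_i\|_{L^p(\Og)}^p\le\frac{CW^{d-1}}{n^2}\int_0^\infty\Bigl(\int_O\|X\|^pdX+s^{p+d-1}\Bigr)\frac{ds}{(1+s)^{Np/2}}\le\frac{CW^{d-1}}{n^2}.
\end{equation}

On the other hand, consider the points $\xi$ with $X\in I_\va$ and $0\le y+h\le n^{-2}$. They form a set of measure at least $W^{d-1}n^{-2}$, and on it $0\le s\le2$. Let $u$ be a unit vector along the line associated with $X$. The horizontal segment $\xi+t\rho u/2$, $|t|\le1$, lies over the set where $g_k=h$, so it is contained in $\Og$. Thus $\rho u/2\in\mathcal T(\xi)$. Moreover,
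\[
\p_uf_i(\xi)=W^{-1}\bigl(u_i\Phi(s)+2\va^2X_i\,(X\cdot u)\,\Phi'(s)\bigr).
\]
Here $|u_1|+|u_2|\ge1$ and $|\Phi(s)|\ge1$, while $|\Phi'(s)|\le C$ by Cauchy's estimate. For large $k$ it follows that
\[
\cE^1f_1(\xi)+\cE^1f_2(\xi)\ge\frac\rho{4W}=\frac{kn}4 .
\]
Together with \eqref{upper}, this gives $\|\cE^1f_i\|_{L^p(\Og)}\ge ckn\|f_i\|_{L^p(\Og)}$ for $i=1$ or $i=2$. Since $k$ is arbitrarily large, \eqref{curves} fails for $r=1$. \qed

\end{document}
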